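\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\PLCP}{\mathrm{PLCP}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\cnt}{\mathsf{count}}

\title{Ten Lower Bounds in Compressed Space\\ from One Family of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kempa and Kociumaka (SODA 2026) determined the optimal time for ten
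  standard queries on a binary text $T$ of length $n$ stored in
  $\bigO(\delta(T)\log^{\bigO(1)} n)$ words, where $\delta(T)$ is the
  substring complexity. We give a simpler proof of all ten of their lower
  bounds. It uses one family of texts, made of blocks
  $\one^{h}\zero^{N+b}$ with $b\in\{0,1\}$ and $N$ large, in which the
  position and the rank of almost every suffix have closed forms.
  \begin{itemize}
  \item On one text of the family, a single $\SA$, $\SA^{-1}$, $\LCP$, or
    $\LCE$ query answers a range counting query. These four therefore need
    $\Omega(\log n/\log\log n)$ time.
  \item On another, a single $\BWT$, $\LF$, $\LF^{-1}$, $\Phi$,
    $\Phi^{-1}$, or $\PLCP$ query answers a colored predecessor query.
    These six therefore need $\Omega(\log\log n)$ time.
  \end{itemize}
  We assume only the classical lower bounds for these two problems on
  integers. No result about strings, compression, or indexing is needed.
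\end{abstract}

\begin{table}[h]
  \centering
  \begin{tabular}{llll}
    \toprule
    \textbf{Queries} & \textbf{Lower Bound} & \textbf{Reduction from} & \textbf{Proof}\\
    \midrule
    $\SA$, $\SA^{-1}$, $\LCE$, $\LCP$ & $\Omega(\log n/\log\log n)$
      & range counting & Section~\ref{sec:slow}\\
    $\BWT$, $\LF$, $\Phi$, $\Phi^{-1}$, $\PLCP$, $\LF^{-1}$ & $\Omega(\log\log n)$
      & colored predecessor & Section~\ref{sec:fast}\\
    \bottomrule
  \end{tabular}
  \caption{The lower bounds of~\cite{KK26a} and our route to them. One text
    serves all queries in a row.}
\end{table}

\section{Introduction}\label{sec:intro}

A compressed index answers queries about a repetitive text while taking
little more room than a compressed copy of it. The usual yardstick is the
substring complexity $\delta(T)$~\cite{RRRS13,KNP23}, and \emph{compressed
space} means $\bigO(\delta(T)\log^{\bigO(1)} n)$ words for a text $T$ of
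length $n$. The $r$-index~\cite{GNP20}, together with the bound
of~\cite{KK22} on its size and the additions in~\cite{KK26a}, supports two
groups of queries in this space:
\begin{itemize}
\item $\SA$, $\SA^{-1}$, $\LCP$, and $\LCE$, in $\bigO(\log n/\log\log n)$ time;
\item $\BWT$, $\PLCP$, $\LF$, $\LF^{-1}$, $\Phi$, and $\Phi^{-1}$, in
  $\bigO(\log\log n)$ time.
\end{itemize}

Kempa and Kociumaka~\cite{KK26a} showed that all of these times are optimal.
Their proof takes the queries one at a time. It builds five different hard
texts (for $\LCP$, $\BWT$, $\PLCP$, $\LF^{-1}$, and $\Phi$) and an
order-reversing encoding (for $\Phi^{-1}$). It draws on lower bounds for
range selection~\cite{JL11}, compressed random access~\cite{VY13}, and
predecessor search~\cite{PT06}. It also needs the comparisons between
$\delta$ and LZ77 size~\cite{KNP23} and, for $\SA$, a component of the
$r$-index and the theorem of~\cite{KK22}. This suggests a question:
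\begin{center}
  \emph{Can one elementary construction account for all ten lower bounds?}
\end{center}

\paragraph{Our Results}
We show that it can, by reproving both main theorems of~\cite{KK26a} in full.
The first concerns the slower group.

\begin{theorem}[\cite{KK26a}]\label{th:slow}
  Fix one of the queries $\SA$, $\SA^{-1}$, $\LCP$, $\LCE$. No data structure
  supports it on all texts $T\in\{\zero,\one\}^n$ with both
  $\bigO(\delta(T)\log^{\bigO(1)} n)$ space and $o(\log n/\log\log n)$ query
  time.
\end{theorem}

\paragraph{Lower Bounds for Faster Queries}
The second comes from the same construction with other parameters.

\begin{theorem}[\cite{KK26a}]\label{th:fast}
  Fix one of the queries $\BWT$, $\PLCP$, $\LF$, $\LF^{-1}$, $\Phi$,
  $\Phi^{-1}$. No data structure supports it on all texts
  $T\in\{\zero,\one\}^n$ with both $\bigO(\delta(T)\log^{\bigO(1)} n)$ space
  and $o(\log\log n)$ query time.
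\end{theorem}

Each of the ten reductions is direct: it makes one query and $\bigO(1)$
arithmetic operations and table lookups. The only results we assume are the
lower bounds for range counting~\cite{Pat07} and colored
predecessor~\cite{PT06}. Both are also used in~\cite{KK26a}, the former
through~\cite{VY13} and in an appendix. The matching upper bounds are not part
of the two theorems, and we do not revisit them.

\paragraph{Related Work}
The closest work is~\cite{KK26a}, and we know of no other proof of the two
theorems. We keep several of its ideas: storing integers as run lengths and
examining the suffixes that start with $\zero^y\one$; giving each element of a
predecessor universe a block that carries a color bit; reading a $\BWT$ symbol
from $\LF$; and decoding $\LF^{-1}$ by a division. Its appendix also reduces
range counting to $\SA^{-1}$, with a different text. Writing a range counting
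instance row by row, so that consecutive rows are alike, is due to Verbin and
Yu~\cite{VY13}. Turning a count into a position by giving the two bit values
different lengths appears in Prezza's reduction from rank to
select~\cite{Pre19}. Our bound on $\delta$ is the standard argument that it is
at most the LZ77 size~\cite{RRRS13,KNP23}. Our contribution is the common
family of texts and the two instances that each serve a whole group of queries.

Later work has pursued other questions. Duyster and Kociumaka~\cite{DK26}
give tight trade-offs for random access to grammar-compressed strings, and
Kempa and Kociumaka~\cite{KK26b} prove a lower bound for $\SA$ queries in
$\bigO(n)$ bits.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and states the two assumed results.
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:blocks}
analyzes the family of texts. Sections~\ref{sec:slow} and~\ref{sec:fast} prove
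Theorems~\ref{th:slow} and~\ref{th:fast}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We write $[i\dd j]$ and $(i\dd j]$ for intervals of integers, and index strings
from $1$. The lexicographic order is $\prec$, with $\zero\prec\one$ and with a
proper prefix preceding its extensions. The length of the longest common
prefix of $U$ and $V$ is $\lcp(U,V)$. If $d_\ell(T)$ counts the distinct
length-$\ell$ substrings of $T$, then the \emph{substring complexity} is
$\delta(T)=\max_{\ell\ge1} d_\ell(T)/\ell$.

\subsection{Suffix Arrays and Related Queries}

Let $T\in\{\zero,\one\}^n$. The $i$th smallest nonempty suffix of $T$ has
\emph{rank} $i$, and its starting position is $\SA[i]$. The inverse permutation
$\SA^{-1}$ maps positions to ranks. Further,
\begin{align*}
  \LCE(p,p')&=\lcp(T[p\dd n],T[p'\dd n]), &
  \LCP[i]&=\PLCP[\SA[i]]=\LCE(\SA[i-1],\SA[i]),\\
  \Phi[\SA[i]]&=\SA[i-1], & \Phi^{-1}[\SA[i]]&=\SA[i+1],\\
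  \LF[i]&=\SA^{-1}[\SA[i]-1], & \LF^{-1}[i]&=\SA^{-1}[\SA[i]+1],\\
  \BWT[i]&=T[\SA[i]-1].
\end{align*}
By convention $\LCP[1]=\PLCP[\SA[1]]=0$, and otherwise indices wrap around. Our
reductions never meet these boundary cases.

\subsection{Model of Computation}

We work in the word RAM, count space in words, and measure deterministic
worst-case time. Our reductions are valid for any word size $w\ge\log n$. The
two results below, which hold even in the cell-probe model, are stated for
$2\log m\le w\le\log^{\bigO(1)} m$. Accordingly, Theorems~\ref{th:slow}
and~\ref{th:fast} are meant for $\log n\le w\le\log^{\bigO(1)} n$. An upper
limit on $w$ is implicit in~\cite{KK26a} for the same reason.

\subsection{Range Counting and Colored Predecessor Queries}

For a permutation $A[1\dd m]$ of $[1\dd m]$ and $j,v\in[1\dd m]$, let
$\cnt(j,v)=|\{i\in[1\dd j]: A[i]\le v\}|$.

\begin{theorem}[\cite{Pat07}; see also~\cite{Pat11}]\label{th:count}
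  No data structure answers $\cnt$ queries on all permutations of $[1\dd m]$
  with both $\bigO(m\log^{\bigO(1)} m)$ space and $o(\log m/\log\log m)$ query
  time.
\end{theorem}

This is dominance counting for $m$ points on an $m\times m$ grid. Breaking ties
turns any such point set into a permutation, at the cost of two $\bigO(m)$-word
tables that translate query coordinates.

Next, let $A\subseteq[1\dd m^2]$ have $m$ elements, with colors
$c\colon A\to\{0,1\}$. A \emph{colored predecessor query} is an integer
$x\in[\min A\dd m^2]$, and its answer is $c(\max\{a\in A: a\le x\})$.

\begin{theorem}[\cite{PT06}]\label{th:pred}
  No data structure answers colored predecessor queries on all such pairs
  $(A,c)$ with both $\bigO(m\log^{\bigO(1)} m)$ space and $o(\log\log m)$ query
  time.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

Some queries take a text position and others take a rank. To serve both kinds,
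we need suffixes that can be addressed in either way. We obtain them from
blocks $\one^{h_k}\zero^{N+b_k}$, where $N$ exceeds the sum of all $h_k$ and
$b_k$. The $k$th block then ends at position $kN+E_k$ for a small \emph{drift}
$E_k$, so position $kN+1$ lies among its zeros, whatever the data. Also, for
every $y\le N$, each block contains exactly one start of a suffix with prefix
$\zero^y\one$. These groups of suffixes have equal size, so their ranks can be
computed.

\paragraph{The $\Omega(\log n/\log\log n)$ Lower Bounds}
We write a monotone bit matrix row by row, with one block per entry and the
column number as $h_k$. The drift is then a range count plus known terms, while
the suffixes in each group are sorted column by column, independently of the
data. Each of the four queries measures the drift.

\paragraph{The $\Omega(\log\log n)$ Lower Bounds}
We let $h_k$ be a nonincreasing step function with one step per key, and let
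$b_k$ be the color of the next step. The suffixes in each group are then sorted
in reverse text order. Each of the six queries reveals $b_k$, or $h_k$, or the
distance to the next step.

\section{Block Texts}\label{sec:blocks}

\begin{definition}[Block text]\label{def:block}
  Given positive integers $h_1,\dots,h_K$ and bits $b_1,\dots,b_K$, put
  \[
    E_k=\sum_{i=1}^{k}(h_i+b_i),\qquad N=E_K+1,\qquad
    B_k=\one^{h_k}\zero^{N+b_k},\qquad T=B_1B_2\cdots B_K\,\one .
  \]
  Thus $E_0=0$ and $n=|T|=(K+1)N$. Let $n_0$ be the number of zeros in $T$. For
  $k\in[1\dd K]$, let $S_k=B_{k+1}\cdots B_K\,\one$ be the suffix that follows
  $B_k$, and let $\pi(k)\in[1\dd K]$ be its place in the sorted list of
  $S_1,\dots,S_K$.
\end{definition}

\begin{lemma}\label{lm:layout}
  For all $k\in[1\dd K]$ and $y\in[1\dd N]$, the string $\zero^yS_k$ is the
  suffix of $T$ with
  \[
    \text{position}\quad kN+E_k+1-y
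    \qquad\text{and rank}\quad R(y,k):=n_0-yK+\pi(k).
  \]
  In particular, since $1\le E_k<N$, the suffix at position $kN+1$ is
  $\zero^{E_k}S_k$.
\end{lemma}
\begin{proof}
  The block $B_k$ ends with $\zero^N$ at position $kN+E_k$, which gives the
  position. The suffixes that start with $\zero$ have ranks $1,\dots,n_0$. Each
  has a prefix $\zero^y\one$, and a larger $y$ makes it smaller. For $y\le N$,
  those with prefix $\zero^y\one$ are exactly the $K$ strings
  $\zero^yS_1,\dots,\zero^yS_K$. They therefore fill the ranks
  $(n_0-yK\dd n_0-(y-1)K]$, in the order given by $\pi$.
\end{proof}

\begin{lemma}\label{lm:stride}
  Let $d\in[1\dd K]$. Suppose that $B_{k+d}\ne B_k$ for exactly $q$ indices
  $k\in[1\dd K-d]$, and that each of them satisfies either $h_{k+d}<h_k$ or
  $B_{k+d}=B_k\zero$. Then $S_{k+d}\prec S_k$ for all $k\in[1\dd K-d]$, and
  $\delta(T)\le5(d+q)+1$.
\end{lemma}
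\begin{proof}
  If $B_{t+d}=B_t$ for all $t\in(k\dd K-d]$, then $S_{k+d}$ is a proper prefix
  of $S_k$. Otherwise take the first $t>k$ with $B_{t+d}\ne B_t$. After the
  common prefix $B_{k+1}\cdots B_{t-1}$, the suffix $S_{k+d}$ continues with
  $B_{t+d}\one$ and $S_k$ continues with $B_t\one$. Under either hypothesis,
  the first mismatch has $\zero$ in $S_{k+d}$ and $\one$ in $S_k$.

  Call a block \emph{new} if it is among the first $d$ or differs from the
  block $d$ places before it. Cut $T$ into pieces as follows. Each of the two
  runs of a new block is cut after its first letter, each maximal stretch of
  other blocks is one piece, and so is the final $\one$. There are $d+q$ new
  blocks and every stretch follows one, so there are at most $5(d+q)+1$ pieces.
  Every piece longer than one letter also occurs further left, either one
  letter or $d$ blocks earlier. Hence the leftmost occurrence of any substring
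  covers the last position of some piece. At most $\ell$ windows of length
  $\ell$ cover a given position, so $d_\ell(T)\le(5(d+q)+1)\,\ell$.
\end{proof}

\section{Queries with \texorpdfstring{$\Theta(\log n/\log\log n)$}{Theta(log n / log log n)} Complexity}\label{sec:slow}

\subsection{Problem Definition}

\begin{framed}
  \noindent\textsc{Indexing for $Q$ Queries}, where
  $Q\in\{\SA,\SA^{-1},\LCE,\LCP\}$\\
  \textbf{Input:} A text $T\in\{\zero,\one\}^n$.\\
  \textbf{Output:} A data structure that evaluates $Q$ on $T$ at any valid
  argument.
\end{framed}

\subsection{Lower Bound}

Let $A$ be a permutation of $[1\dd m]$ and let $K=m^2$. View
$k=(v-1)m+j$, with $v,j\in[1\dd m]$, as the cell in row $v$ and column $j$ of a
matrix. Let $T$ be the block text with
\[
  h_k=j,\qquad
  b_k=\begin{cases}1&\text{if }A[j]\le v,\\0&\text{otherwise.}\end{cases}
\]
Summing along row $v$ gives
\begin{equation}\label{eq:count}
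  \cnt(j,v)=E_k-E_{(v-1)m}-\tfrac12\,j(j+1).
\end{equation}
Each row $v<m$ differs from the next row in exactly one cell, namely
$t_v=(v-1)m+A^{-1}[v+1]$, and there $B_{t_v+m}=B_{t_v}\zero$. So
Lemma~\ref{lm:stride} applies with $d=m$ and $q=m-1$, and
$\delta(T)=\bigO(m)$. Moreover, $m^2\le n=\bigO(m^5)$.

\begin{lemma}\label{lm:slow}
  For $k=(v-1)m+j$, we have $\pi(k)=(j\bmod m)\,m+m+1-v$ and
  \begin{enumerate}
  \item $\SA[R(1,k)]=kN+E_k$;
  \item $\SA^{-1}[kN+1]=n_0-E_kK+\pi(k)$;
  \item $\LCE(2,kN+1)=E_k$;
  \item $\LCP[R(1,k)]=1+(t-k)N+E_t-E_k$ if $v\le m-2$, where $t$ is the first
    of $t_v,t_{v+1}$ that exceeds $k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $k<K$, the suffix $S_k$ starts with $\one^{(j\bmod m)+1}\zero$, and
  $S_K=\one$ is the smallest of all. So the $S_k$ are sorted first by
  $j\bmod m$ and then, by Lemma~\ref{lm:stride}, by decreasing $v$. This is the
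  formula for $\pi$.

  Items 1 and 2 are Lemma~\ref{lm:layout} with $y=1$ and $y=E_k$. For item 3,
  the suffix at position $2$ starts with $\zero^N$ because $h_1=1$, and the
  suffix at position $kN+1$ starts with $\zero^{E_k}\one$, where $E_k<N$.

  For item 4, we have $\pi(k+m)=\pi(k)-1$, so $\zero S_{k+m}$ directly precedes
  $\zero S_k$ in sorted order. The index $t$ is the first after $k$ with
  $B_{t+m}\ne B_t$. Both suffixes thus start with $\zero B_{k+1}\cdots B_t$,
  after which one has $\zero$ and the other has $\one$. This prefix has the
  stated length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slow}]
  Suppose that such a structure exists, and build it for the text above. Since
  $\delta(T)=\bigO(m)$ and $\log n=\Theta(\log m)$, it has size
  $\bigO(m\log^{\bigO(1)} m)$ and query time $o(\log m/\log\log m)$. In
  $\bigO(m)$ further words, store $m$, $N$, $n_0$, all values $E_{(v-1)m}$,
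  $t_v$, and $E_{t_v}$, and the answers $\cnt(j,v)$ for $v\ge m-1$. For any
  other pair $(j,v)$, the only unknown in the relevant item of
  Lemma~\ref{lm:slow} is $E_k$. One query determines it,
  and~\eqref{eq:count} gives $\cnt(j,v)$. This contradicts
  Theorem~\ref{th:count}.
\end{proof}

\section{Queries with \texorpdfstring{$\Theta(\log\log n)$}{Theta(log log n)} Complexity}\label{sec:fast}

\subsection{Problem Definition}

\begin{framed}
  \noindent\textsc{Indexing for $Q$ Queries}, where
  $Q\in\{\BWT,\LF,\Phi,\Phi^{-1},\PLCP,\LF^{-1}\}$\\
  \textbf{Input:} A text $T\in\{\zero,\one\}^n$.\\
  \textbf{Output:} A data structure that returns the entry of the array $Q$ of
  $T$ at any index in $[1\dd n]$.
\end{framed}

\subsection{Lower Bound}

Let $(A,c)$ be a colored predecessor instance with $m$ keys, and let $K=6m^3$.
We reflect the keys and record each color as a parity:
\[
  M=\{K-2a+c(a):a\in A\}\subseteq[K-2m^2\dd K-1].
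\]
For $k\in[1\dd K]$, write $M_k=M\cap[k\dd K]$. Let $T$ be the block text with
\[
  h_k=2+2|M_k|,\qquad b_k=(\min M_k)\bmod 2,
\]
where $b_k=0$ if $M_k$ is empty. Then $B_{k+1}=B_k$ for $k\notin M$, and
$h_{k+1}=h_k-2$ for $k\in M$. So Lemma~\ref{lm:stride} applies with $d=1$ and
$q=m$. It gives $\delta(T)=\bigO(m)$ and $\pi(k)=K+1-k$. Moreover,
$m^2\le n=\bigO(m^7)$.

\begin{lemma}\label{lm:fast}
  Let $k\in[2\dd K]$ be such that $M_k\ne\emptyset$, and let $t=\min M_k$. Then
  \begin{enumerate}
  \item $\BWT[R(N,k)]=\zero$ if and only if $b_k=1$;
  \item $\LF[R(N,k)]\le n_0$ if and only if $b_k=1$;
  \item $\Phi[(k-1)N+1]=kN+1+(h_k+b_k)$;
  \item $\Phi^{-1}[kN+1]=(k-1)N+1-(h_k+b_k)$;
  \item $\lfloor\PLCP[(k-1)N+1]/N\rfloor=t-k$;
  \item $\lceil(\LF^{-1}[R(1,k-1)]-n_0-1)/(2K)\rceil=h_k/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{Items 1 and 2.} The suffix $\zero^NS_k$ is preceded by $\zero$ exactly
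  when $b_k=1$. The suffixes that start with $\zero$ are those of rank at most
  $n_0$.

  \emph{Items 3 and 4.} By Lemma~\ref{lm:layout}, for every $y\in[1\dd N]$, the
  suffix $\zero^yS_k$ directly precedes $\zero^yS_{k-1}$ in sorted order and
  starts $N+h_k+b_k$ positions to its right. Take $y=E_{k-1}$ for item 3 and
  $y=E_k$ for item 4.

  \emph{Item 5.} With $y=E_{k-1}$ again, the $\PLCP$ value is
  $E_{k-1}+\lcp(S_{k-1},S_k)$. Since $B_k=\dots=B_t$ and $h_{t+1}=h_t-2$, the
  longest common prefix of $S_{k-1}$ and $S_k$ is
  $B_k\cdots B_{t-1}\one^{h_t-2}$. The value is therefore
  $(t-k)N+(E_{t-1}+h_t-2)$, and $0\le E_{t-1}+h_t-2<E_t<N$.

  \emph{Item 6.} The query returns the rank $\rho$ of $S_{k-1}$, which starts
  with $\one^{h_k}\zero$. The suffix $\one$ has rank $n_0+1$. After it come the
  suffixes with prefix $\one^z\zero$, in groups for $z=1,\dots,2m+2$. Group $z$
  has one member for each block with at least $z$ ones. The first $K-2m^2$
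  blocks have $2m+2$ ones, so every group has between $K-2m^2$ and $K$ members.
  Since $(h_k-1)\cdot2m^2\le(2m+1)\cdot 2m^2\le K$, we get
  \[
    (h_k-2)K\le(h_k-1)(K-2m^2)<\rho-n_0-1\le h_kK .
  \]
  As $h_k$ is even, dividing by $2K$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
  Suppose that such a structure exists, and build it for the text above. Since
  $\delta(T)=\bigO(m)$ and $\log n=\Theta(\log m)$, it has size
  $\bigO(m\log^{\bigO(1)} m)$ and query time $o(\log\log m)$. In $\bigO(m)$
  further words, store $K$, $N$, $n_0$, and the colors of the keys in
  increasing order of key.

  Given a query $x\in[\min A\dd m^2]$, put $k=K-2x\in[4\dd K-2]$. A key $a$
  satisfies $K-2a+c(a)\ge k$ exactly when $a\le x$, and larger keys have smaller
  images in $M$. Hence $t=\min M_k$ is the image of the predecessor of $x$, and
  the required color is $t\bmod2=b_k$.

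  One query from Lemma~\ref{lm:fast} now suffices. Items 1 and 2 give $b_k$
  itself. Items 3 and 4 give $h_k+b_k$, whose parity is $b_k$. Item 5 gives
  $t$. Item 6 gives $|M_k|=h_k/2-1$, which is the index of the predecessor in
  the stored list of colors. In each case we contradict Theorem~\ref{th:pred}.
\end{proof}

\end{document}
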